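\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\BigO}{\mathcal{O}}
\newcommand{\EPIC}{CC^{EPIC}}
\newcommand{\DSIC}{CC^{DSIC}}

\title{Short Proofs of the Exponential Separations\\ between Notions of Selfishness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rubinstein, Saxena, Thomas, Weinberg and Zhao proved that, for two players, an ex-post incentive compatible (EPIC) implementation of a social choice function can need exponentially more communication than computing the function, and that a dominant-strategy (DSIC) implementation can need exponentially more than an EPIC one.

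We give short, self-contained proofs of both separations in their model, which allows arbitrary transfers and imperfect information. The main simplification is in the second. One player holds $K$ bits, and the other asks to see one or two of them. A two-cycle inequality shows that the shortest histories revealing the individual bits are prefixes of one another, so the longest of them reveals all $K$ bits. The same argument proves the lower bound for the original auction of Rubinstein et al.
\end{abstract}

\section{Introduction}

Two players, Alice and Bob, hold private types, and a designer wants to select the outcome that a social choice function $f$ assigns to those types. How many bits must the players send? The answer depends on how they behave. If they are obedient, it is the communication complexity $CC(f)$. If they are selfish, the protocol may also have to compute transfers that make obedience worthwhile. We write $\EPIC(f)$ for the cost when obeying must be optimal against every obedient opponent, and $\DSIC(f)$ for the cost when it must be optimal against every opponent whatsoever.

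Each requirement is stronger than the one before. Rubinstein, Saxena, Thomas, Weinberg and Zhao~\cite{RSTWZ21} showed that each step can cost an exponential factor, and noted that it cannot cost more. We give a simpler proof of their theorem. Here $\exp(c)$ stands for $2^{\Theta(c)}$.

\begin{theorem*}[\cite{RSTWZ21}; see Theorems~\ref{thm:epic} and~\ref{thm:dsic}]
There are families of implementable two-player social choice functions $f$ and $g$ with
\[ \EPIC(f)=\exp(CC(f)) \qquad\text{and}\qquad \DSIC(g)=\exp(\EPIC(g)). \]
\end{theorem*}

Nearly all the work in~\cite{RSTWZ21} goes into the second separation. That proof rebuilds the game tree to obtain perfect information, merges types that lead to the same outcomes, and eliminates the transfers. It then analyzes ``shattered'' pairs of indices through two structural lemmas, two counting lemmas, and a descent through the tree. Our proof leaves the mechanism as it is, and consists of one lemma and a comparison of prefixes.

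\subsection{Context and Related Work}

Fadel and Segal~\cite{FS09} introduced these measures and asked how far $\EPIC$ can exceed $CC$. Babaioff, Blumrosen and Schapira~\cite{BBS13} found a gap linear in the number of players. The exponential gap is due independently to~\cite{RSTWZ21} and to Dobzinski and Ron~\cite{DR21}. Both arrange for a difference of transfers to encode a long input. Our Section~\ref{sec:epic} uses their idea on an example that is quicker to verify. This half of the theorem was already elementary, and our saving there is modest.

After~\cite{RSTWZ21}, Dobzinski, Ron and Vondr\'ak~\cite{DRV22} separated $\EPIC$ from $\DSIC$ in standard domains, including multi-unit auctions and gross substitutes. Qiu~\cite{Qiu26} recently proved further inapproximability results for DSIC auctions. These papers treat more natural problems than ours, but they assume that all messages are public and they restrict the payments (by normalization, or by individual rationality and nonnegativity). Like~\cite{RSTWZ21}, we make neither assumption.

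Several ingredients of Section~\ref{sec:dsic} are borrowed. From~\cite{RSTWZ21} we take the use of the Index problem, types that carry two indices, types that are indifferent to the outcome, and the linking of two types through a common neighbor. Strategies that imitate different types on different branches are central to~\cite{RSTWZ21,DRV22}, and resemble the comparisons in Li's obvious dominance~\cite{Li17}. Adding two incentive constraints to cancel the transfers is the classical derivation of weak, or two-cycle, monotonicity~\cite{Roc87,LMN03}. Ferraioli, Meier, Penna and Ventre~\cite{FMPV18} apply it across the branches of obviously strategyproof mechanisms. Our contribution is to run this inequality on what Bob observes, so that no transformation of the game is needed, and to finish with the longest-prefix argument.

\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:epic} separates $CC$ from $\EPIC$, and Sections~\ref{sec:construction} and~\ref{sec:proof} separate $\EPIC$ from $\DSIC$. This proves the theorem. Section~\ref{sec:auction} applies the same argument to the welfare-maximizing auction of~\cite{RSTWZ21}. No result from the literature is used in any proof.

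\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{RSTWZ21}. Alice has a type $a$ and Bob has a type $x$, each from a finite set. They value an outcome $y$ at $u_A(a,y)$ and $u_B(x,y)$. A player's utility is this value plus a transfer, which may be any real number. Transfer functions $p_A,p_B$ \emph{incentivize} a social choice function $f$ if
\[ u_A(a,f(a,x))+p_A(a,x)\ \ge\ u_A(a,f(a',x))+p_A(a',x)\qquad\text{for all } a,a',x, \]
and the symmetric condition holds for Bob. If such transfers exist, $f$ is \emph{implementable}.

A \emph{mechanism} is played on a finite game tree with perfect recall (spelled out below). Each internal node belongs to one player, and each leaf carries an outcome and two transfers. A player's nodes are partitioned into \emph{information sets}, within which the available actions are the same. A \emph{strategy} picks one action at each of the player's information sets. The mechanism prescribes a \emph{truthful} strategy $S_A(a)$ or $S_B(x)$ to each type, and $\ell(a,x)$ denotes the leaf that these two strategies reach. The mechanism \emph{computes} $f$ if the outcome at $\ell(a,x)$ is always $f(a,x)$.

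The mechanism is \emph{EPIC} if each type's truthful strategy is a best response to every truthful strategy of the opponent. It is \emph{DSIC} if each type's truthful strategy is a best response to every strategy of the opponent.

A node with $d$ actions costs $\lceil\log_2 d\rceil$ bits, and the \emph{cost} of a mechanism is the largest total along a path from the root to a leaf. By induction on the tree, a mechanism of cost $C$ has at most $2^C$ leaves.

\begin{definition}
$CC(f)$ is the least cost of a mechanism computing $f$. The least costs among EPIC mechanisms and among DSIC mechanisms, with any transfers, are $\EPIC(f)$ and $\DSIC(f)$.
\end{definition}

A player can always imitate another type, so the transfers of an EPIC mechanism for $f$ incentivize $f$. Our lower bound on $\EPIC$ uses only this fact. Hence our bounds also hold if $\EPIC(f)$ is defined as the cost of computing $f$ together with incentivizing transfers.

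\paragraph{Views.}
Bob's \emph{view} at a node is the sequence of pairs $(I,c)$ that records, for each of his earlier nodes on the path from the root, its information set $I$ and the action $c$ taken there. \emph{Perfect recall} for Bob means that his view is the same at all nodes of any one of his information sets. In particular, no information set occurs twice in a view.

Write $\tau(a,x)$ for the view at the leaf $\ell(a,x)$. A strategy of Bob \emph{fits} a view $\sigma$ if it plays $c$ at $I$ for every $(I,c)$ in $\sigma$. A type fits $\sigma$ if its truthful strategy does. Thus $x$ fits every prefix of $\tau(a,x)$.

\begin{observation}\label{obs:follow}
Suppose Bob's strategy $s$ fits a prefix $\sigma$ of $\tau(a,x)$. Then the play of $S_A(a)$ against $s$ follows the path to $\ell(a,x)$ as far as Bob's first node after $\sigma$, or to the end if there is no such node.
\end{observation}

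Indeed, the two plays take the same action at every earlier node.

\section{Exponential Separation of \texorpdfstring{$CC$}{CC} and \texorpdfstring{$\EPIC$}{CC[EPIC]}}\label{sec:epic}

We place Alice's types on a path, so that each edge forces a difference of transfers to equal one weighted bit of Bob's input.

\paragraph{Social choice environment.}
Bob's type is $x=(x_1,\dots,x_n)\in\{0,1\}^n$, and we put $x_0=x_{n+1}=0$. Alice's type is $i\in\{0,\dots,n\}$. An outcome is a triple $(j,\beta,\gamma)\in\{0,\dots,n\}\times\{0,1\}^2$. Bob values every outcome at $0$, and
\[
u_A\big(i,(j,\beta,\gamma)\big)=
\begin{cases}
0 & \text{if } j=i,\\
2^{i+1}\beta & \text{if } j=i+1,\\
-2^{i}\gamma & \text{if } j=i-1,\\
-2^{n+1} & \text{otherwise.}
\end{cases}
\]

\paragraph{Social choice function.}
Let $f(i,x)=(i,x_i,x_{i+1})$.

\begin{theorem}\label{thm:epic}
The function $f$ is implementable, $CC(f)=\Theta(\log n)$, and $\EPIC(f)=\Theta(n)$.
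\end{theorem}

\begin{proof}
To compute $f$, Alice sends $i$ and Bob sends two bits. Since $f$ takes more than $n$ values, $CC(f)=\Theta(\log n)$.

Give Bob no transfer, and give Alice $p^*(i,x)=\sum_{k=i+1}^n 2^kx_k$, which lies in $[0,2^{n+1})$. Type $i$ gets utility $p^*(i,x)\ge0$ by reporting $i-1$, $i$ or $i+1$, and negative utility by reporting anything else. So these transfers incentivize $f$, and having Alice send $i$ and Bob send $x$ is an EPIC mechanism of cost $\BigO(n)$.

Now let $p$ be Alice's transfer in any EPIC mechanism for $f$, and let $C$ be its cost. Types $i-1$ and $i$ do not gain by imitating each other, so
\[ p(i-1,x)\ \ge\ 2^ix_i+p(i,x) \qquad\text{and}\qquad p(i,x)\ \ge\ -2^ix_i+p(i-1,x). \]
Thus $p(i-1,x)-p(i,x)=2^ix_i$, and summing gives $p(0,x)-p(n,x)=\sum_{i=1}^n2^ix_i$. The two leaves $\ell(0,x)$ and $\ell(n,x)$ therefore determine $x$. Hence $2^{2C}\ge2^n$.
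\end{proof}

\paragraph{Discussion.}
As in~\cite{RSTWZ21}, one can make $f$ the unique welfare maximizer. Raise Alice's value in the case $j=i$ to $1/(2n)$. Let Bob value $f(j,x)$ at $p^*(j,x)$ for each $j$, and all other outcomes at $-2^{n+1}$. Then $f(i,x)$ has positive welfare and strictly beats every other $f(j,x)$, while the remaining outcomes have negative welfare. The same transfers incentivize $f$. The two constraints now fix $p(0,x)-p(n,x)$ to within $1/2$ of the even integer $\sum_i2^ix_i$, which still determines $x$.

\section{Exponential Separation of \texorpdfstring{$\EPIC$}{CC[EPIC]} and \texorpdfstring{$\DSIC$}{CC[DSIC]}}\label{sec:dsic}

\subsection{Construction and Intuition}\label{sec:construction}

\paragraph{A first attempt.}
Suppose Bob holds a string $x$, and Alice holds an index $i$ and wants the outcome to display a $1$ in position $i$. The obvious protocol, in which Alice names $i$ and Bob answers $x_i$, is DSIC: naming another index earns Alice nothing. To break this, we give her other ways of asking about $x_i$.

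\paragraph{Social choice environment.}
Fix $K\ge2$. Bob's type is $x\in\{0,1\}^K$. Alice's type is a set $a\subseteq[K]$ of size one or two. An outcome is an assignment of bits to one or two positions of $[K]$. Alice's type $\{i\}$ values an outcome at $1$ if it assigns $1$ to position $i$, and at $0$ otherwise. Her types of size two, and all of Bob's types, value every outcome at $0$.

\paragraph{Social choice function.}
Let $g(a,x)=x|_a$, the restriction of $x$ to the positions in $a$.

\paragraph{Intuition.}
If Bob can tell $\{i\}$ from $\{i,j\}$ before he has committed to $x_i$, he can answer $0$ to the first and $1$ to the second. Then $\{i\}$ wants to imitate $\{i,j\}$, and a transfer that deters this would make $\{i,j\}$ want to imitate $\{i\}$. So $\{i,j\}$ must look like $\{i\}$ until $x_i$ is revealed, and like $\{j\}$ until $x_j$ is revealed. It follows that the singleton whose bit is revealed last has to wait for all the other bits.

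\subsection{Separation of DSIC and EPIC with Arbitrary Transfers}\label{sec:proof}

\begin{theorem}\label{thm:dsic}
The function $g$ is implementable, $\EPIC(g)=\Theta(\log K)$, and
\[ K\ \le\ \DSIC(g)\ \le\ K+\BigO(\log K). \]
\end{theorem}

The following lemma is our only use of dominant strategies. It holds in every two-player environment.

\begin{lemma}\label{lem:cycle}
Consider a DSIC mechanism computing a function $g$. Let $\sigma$ be the longest common prefix of $\tau(a,x)$ and $\tau(a',x)$, and let $x',x''$ be types of Bob that fit $\sigma$. Then $y=g(a,x')$ and $y'=g(a',x'')$ satisfy
\[ u_A(a,y)+u_A(a',y')\ \ge\ u_A(a,y')+u_A(a',y). \]
\end{lemma}

\begin{proof}
The views $\tau(a,x)$ and $\tau(a',x)$ do not both continue past $\sigma$ with the same information set, since $x$ would take the same action there and $\sigma$ would be longer. By Observation~\ref{obs:follow}, the views $\tau(a,x')$ and $\tau(a',x'')$ begin with $\sigma$, and they also do not both continue with the same information set. By perfect recall, an information set that occurs in both of these views has the same entries before it in both, so it must occur within $\sigma$. Hence the two views never prescribe different actions at one information set, and some strategy $s$ of Bob fits both.

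By Observation~\ref{obs:follow} again, $S_A(a)$ reaches $\ell(a,x')$ against $s$, and $S_A(a')$ reaches $\ell(a',x'')$. Let $p$ and $p'$ be Alice's transfers at these leaves. Both truthful strategies are best responses to $s$, so
\[ u_A(a,y)+p\ \ge\ u_A(a,y')+p' \qquad\text{and}\qquad u_A(a',y')+p'\ \ge\ u_A(a',y)+p. \]
Add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dsic}]
Against a truthful Bob, type $\{i\}$ gets value $x_i$ from the truth and at most $x_i$ from any report. All other types are indifferent. So, with zero transfers, it is EPIC for Alice to send $a$ and Bob to reply with $x|_a$, and it is DSIC for Bob to send $x$ and Alice to reply with $a$. This gives both upper bounds. Also $\EPIC(g)\ge\log_2K$, since $g$ takes at least $K$ values.

Now take any DSIC mechanism for $g$, and fix $x$. Say that a view \emph{settles} position $i$ if all types of Bob that fit it have the same $i$-th bit. Any extension of such a view also settles $i$.

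For $j\ne i$, let $\sigma$ be the longest common prefix of $\tau(\{i\},x)$ and $\tau(\{i,j\},x)$. With $a=\{i\}$ and $a'=\{i,j\}$, Lemma~\ref{lem:cycle} says that $x'_i\ge x''_i$ for all $x',x''$ that fit $\sigma$. Exchanging $x'$ and $x''$ gives equality, so $\sigma$ settles $i$. We may therefore define $\pi_i$ as the shortest prefix of $\tau(\{i\},x)$ that settles $i$, and
\[ \pi_i \text{ is a prefix of } \tau(\{i,j\},x)\quad\text{for every } j\ne i. \]

Thus $\pi_i$ and $\pi_j$ are prefixes of the same view, and one of them extends the other. Choose $i$ with $\pi_i$ longest. Then $\pi_i$ extends every $\pi_j$, so it settles all $K$ positions. Consequently $x$ is the only type that fits the view at the leaf $\ell(\{i\},x)$.

Every $x$ has such a leaf, and different strings $x$ have different ones. So the mechanism has at least $2^K$ leaves, and its cost is at least $K$.
\end{proof}

\subsection{Extension to the Original Auction}\label{sec:auction}

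The simplification does not depend on our choice of example. We now apply the argument to the welfare-maximizing auction of~\cite[Section~4.5]{RSTWZ21}, which we first recall.

There are two blocks of $m$ items each, with $m$ even. A \emph{split} is an unordered partition of one block into two equal halves, so each block has $K=\frac12\binom{m}{m/2}=\Theta(2^m/\sqrt m)$ splits. An outcome gives each player half of each block, and values add across the blocks. For every split, Bob values one half at $5$ and the other at $0$, and all $4^K$ such types are allowed. In each block, Alice's type names one split. She either values its two halves at $4$ and $1$ and all other sets of the block at $0$, or values all sets of the block at $0$. The function $f'$ divides each block along the split she names, and gives Bob the half he values at $5$.

\begin{theorem}\label{thm:auction}
$\EPIC(f')\le2m$ and $\DSIC(f')\ge K=\Omega(2^m/\sqrt m)$.
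\end{theorem}

\begin{proof}
Let Alice name her two splits and Bob pick a half of each, with no transfers. This costs $2\lceil\log_2K\rceil+2\le2m$ bits. It is EPIC: a truthful Bob always gets his maximum value of $10$, and if Alice names a wrong split in a block, she gets $0$ there and changes nothing in the other block.

For each split $P$, fix a type $a_P$ of Alice that values the halves of $P$ at $4$ and $1$ and has zero values in the other block. Encode Bob's type as $x\in\{0,1\}^{2K}$, where $x_P=1$ if he prefers the half of $P$ that $a_P$ values at $1$. For splits $P,Q$ of different blocks, let $a_{PQ}=a_{QP}$ be the type that names both and values everything at $0$. Type $a_P$ values both $f'(a_P,x)$ and $f'(a_{PQ},x)$ at $1+3x_P$.

Fix a DSIC mechanism and a type $x$. As before, Lemma~\ref{lem:cycle} shows that the longest common prefix of $\tau(a_P,x)$ and $\tau(a_{PQ},x)$ settles $P$. Let $\pi_P$ be the shortest prefix of $\tau(a_P,x)$ that settles $P$. Whenever $P$ and $Q$ lie in different blocks, $\pi_P$ and $\pi_Q$ are both prefixes of $\tau(a_{PQ},x)$. If $\pi_P$ is the longest of all $2K$ prefixes, it therefore settles all $K$ splits of the other block.

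So each of Bob's $4^K$ types fits the view at some leaf which at most $2^K$ types fit. Hence there are at least $2^K$ leaves, and the cost is at least $K$.
\end{proof}

\end{document}
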